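\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qP}{\mathrm{qP}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\lr}[1]{\{\mkern-6mu\{#1\}\mkern-6mu\}}

\begin{document}

\title[Euler continuants as noncommutative moment maps]{Euler continuants as noncommutative\\ moment maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fairon and Fern\'andez attached to the quiver $\Gamma_n$ with two vertices and $n$ parallel arrows a Hamiltonian double quasi-Poisson algebra whose multiplicative moment map is built from Euler continuants. In this article, we give a short and self-contained proof of their theorem. Once the arrows of the double quiver are arranged in a single sequence, the double bracket is given by one formula: a fusion term for each pair of arrows, plus a constant for each pair of neighbours. The quasi-Poisson property then comes from one identity for the gauge element, and the moment map property from one telescoping sum. Neither induction on $n$ nor the fusion theorem is needed.
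\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Euler continuants}
Write down a word $x_1\cdots x_N$ in noncommuting letters, erase a collection of disjoint pairs of neighbouring letters, and add up the results over all such collections. The polynomial obtained in this way is the \emph{Euler continuant} $(x_1,\dots,x_N)$. For instance,
\[
(x_1,x_2)=x_1x_2+1\,,\qquad (x_1,x_2,x_3,x_4)=x_1x_2x_3x_4+x_1x_2+x_1x_4+x_3x_4+1\,.
\]
These polynomials go back to Euler's work on continued fractions \cite{Eu}; see \cite[\S6.7]{GKP} for a modern account.

\subsection{Euler continuants as moment maps}
Boalch \cite{B18} showed that continuants are group valued moment maps, in the sense of \cite{AMM98}, for a family of wild character varieties attached to the quiver $\Gamma_n$ with two vertices and $n$ parallel arrows. For $n=1$, this geometry had been lifted to the path algebra by Van den Bergh \cite[Theorem 6.5.1]{VdB}, as part of his noncommutative version of quasi-Poisson geometry \cite{AKSM02}. The lift for all $n$ is the main theorem of Fairon and Fern\'andez \cite[Theorem 3.4]{FF}. They write an explicit double bracket on a localisation $\Bc(\Gamma_n)$ of the path algebra of the double quiver, and prove that it is quasi-Poisson with multiplicative moment map
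\[
\Phi=(a_1,b_1,\dots,a_n,b_n)+(b_n,a_n,\dots,b_1,a_1)^{-1}\,.
\]

The only proof of this theorem that we know is the original one \cite[\S4]{FF}. There, the quasi-Poisson property is checked according to the types of three arrows and the relative order of their indices. The moment map property is obtained by strong induction on $n$, from two lemmas on brackets of shorter continuants followed by eight separate computations.

\subsection{Main results}
We give a new proof of the theorem of Fairon and Fern\'andez, which is stated in its original form as Theorem \ref{Thm:Main}. List the arrows as $(x_1,\dots,x_{2n})=(a_1,b_1,\dots,a_n,b_n)$, and let $\ve_i$ be the idempotent at the head of $x_i$. We observe that the whole double bracket is
\[
\lr{x_i,x_j}=\tfrac12\sgn(i-j)\,F(x_i,x_j)+(\delta_{j,i+1}-\delta_{j,i-1})\,\ve_j\otimes\ve_i\,,
\]
where $F$ is a fixed operation, defined on any algebra with idempotents, which is an \emph{inner} derivation in each argument. This has two consequences. Firstly, all triples of arrows can be treated together, since the quadratic part of the triple bracket is a scalar multiple of the required expression. Secondly, the Leibniz expansion of an inner derivation on a continuant telescopes. Its two end terms form the right-hand side of the moment map condition, and the terms left over at the jump of $\sgn(i-j)$ cancel against the two constants.

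Several ingredients come from earlier work. The operation $F$ has the form of the correction term in fusion \cite[\S5]{AKSM02}, \cite[\S5.3]{VdB}, \cite{F19}, although we use no theorem about fusion. The elementary sign identity \eqref{Eq:signs} is used in \cite[\S4.2]{FF} for triples of parallel arrows, and the reversal of the sequence of arrows, which exchanges the two continuants, is also taken from there. The commutative counterpart of the formula displayed above is the Flaschka--Newell bracket \cite{FN}, see \cite{BT} and \cite[\S3.4]{FF}; for that bracket, Bertola and Tarricone \cite{BT} compute the brackets of the Stokes parameters with the full product of Stokes matrices. From the literature, our proof only needs the two formal properties of double brackets recalled in \S\ref{ss:double}.

\medskip

\noindent\textbf{Layout of the article.} Section \ref{S:NC} fixes the definitions. Section \ref{S:Euler} introduces the continuants and states the theorem, and Section \ref{S:Proof} contains the proof.

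\section{Noncommutative quasi-Poisson geometry}\label{S:NC}

The notions in this section are due to Van den Bergh \cite{VdB}, and our conventions agree with \cite{F19,FF}. Let $\kk$ be a field of characteristic zero, and put $\otimes=\otimes_\kk$. Let $A$ be an algebra over $B=\kk e_1\oplus\kk e_2$, where $e_1,e_2$ are orthogonal idempotents with $e_1+e_2=1$.

\subsection{Double brackets}\label{ss:double}
The commuting \emph{outer} and \emph{inner} bimodule structures on $A\otimes A$ are
\[
u(p\otimes q)v=up\otimes qv\,,\qquad u*(p\otimes q)*v=pv\otimes uq\,.
\]
All derivations are assumed to vanish on $B$. A ($B$-linear) \emph{double bracket} is a bilinear map $\lr{-,-}\colon A\times A\to A\otimes A$ which is a derivation in its second argument for the outer structure, and such that $\lr{y,x}$ is $-\lr{x,y}$ with its two factors exchanged. It is then a derivation in its first argument for the inner structure.

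Set $\tau(u\otimes v\otimes w)=w\otimes u\otimes v$. A \emph{triple bracket} is a trilinear map $A^{\times3}\to A^{\otimes3}$ which is a derivation in its last argument for the outer structure, and which satisfies $\lr{x,y,z}=\tau\lr{y,z,x}$. We use the following two facts.
\begin{itemize}
\item \cite[Proposition 2.3.1]{VdB} Given a double bracket, put $\lr{x,p\otimes q}_L=\lr{x,p}\otimes q$. Then the following operation is a triple bracket:
\begin{equation}\label{Eq:triple}
\lr{x,y,z}:=\lr{x,\lr{y,z}}_L+\tau\lr{y,\lr{z,x}}_L+\tau^2\lr{z,\lr{x,y}}_L\,.
\end{equation}
\item \cite[Proposition 2.5.3]{VdB} A double bracket extends uniquely to any universal localisation of $A$.
\end{itemize}

\subsection{Hamiltonian double quasi-Poisson algebras}
The \emph{gauge element} is the derivation $E\colon A\to A\otimes A$ given by
\begin{equation}\label{Eq:E}
E(x)=x'\otimes x'':=\sum_{s=1,2}(xe_s\otimes e_s-e_s\otimes e_sx)\,.
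\end{equation}
Throughout the article, primes are reserved for this Sweedler notation for $E$, with an independent summation for each of the letters $x,y,z$. Note that
\begin{equation}\label{Eq:central}
e_s*E(x)=E(x)*e_s\,,\qquad\text{that is,}\qquad x'\otimes e_sx''=x'e_s\otimes x''\,.
\end{equation}
The gauge element defines the triple bracket
\begin{equation}\label{Eq:qP}
\begin{aligned}
\lr{x,y,z}_{\qP}:={}&\tfrac14\,z'x''\otimes x'y''\otimes y'z''\\
={}&\tfrac14\big(z'x''\otimes x'\otimes yz''-z'x''\otimes x'y\otimes z''\big)\,,
\end{aligned}
\end{equation}
where the second line comes from expanding $E(y)$ and using \eqref{Eq:central}. Expanding $E(x)$ and $E(z)$ as well gives the eight-term form found in \cite{F19,FF}:
\begin{align*}
\tfrac14\sum_s\big(&ze_s\otimes xe_s\otimes ye_s-ze_sx\otimes e_s\otimes ye_s-e_s\otimes xe_s\otimes ye_sz+e_sx\otimes e_s\otimes ye_sz\\
&-ze_s\otimes xe_sy\otimes e_s+ze_sx\otimes e_sy\otimes e_s+e_s\otimes xe_sy\otimes e_sz-e_sx\otimes e_sy\otimes e_sz\big)\,.
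\end{align*}

\begin{defn}[\cite{VdB}]
A double bracket is \emph{quasi-Poisson} if $\lr{x,y,z}=\lr{x,y,z}_{\qP}$ for all $x,y,z\in A$. A \emph{multiplicative moment map} for it is an invertible element $\Phi=\Phi_1+\Phi_2$, with $\Phi_s\in e_sAe_s$, such that for $s=1,2$ and all $y\in A$,
\begin{equation}\label{Eq:momap}
\begin{aligned}
\lr{\Phi_s,y}&=\tfrac12\big(\Phi_s*E(y)+E(y)*\Phi_s\big)\\
&=\tfrac12\big(ye_s\otimes\Phi_s-e_s\otimes\Phi_sy+y\Phi_s\otimes e_s-\Phi_s\otimes e_sy\big)\,.
\end{aligned}
\end{equation}
In that case $(A,\lr{-,-},\Phi)$ is a \emph{Hamiltonian double quasi-Poisson algebra}.
\end{defn}

\begin{rem}\label{Rem:gen}
Both sides of the quasi-Poisson condition are triple brackets, and both sides of \eqref{Eq:momap} are derivations in $y$. Moreover, a derivation which kills an invertible element kills its inverse. So if $A$ is a localisation of a path algebra, it is enough to check these conditions when $x,y,z$ are arrows.
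\end{rem}

\section{Euler continuants and Hamiltonian double quasi-Poisson algebras}\label{S:Euler}

\subsection{Euler continuants with idempotents}
Call a sequence $x_1,\dots,x_N\in A$ \emph{alternating} if $x_i\in\ve_iA\ve_{i+1}$ for all $i$, where $(\ve_i)_{i\in\mathbb Z}$ alternates between $e_1$ and $e_2$. Its continuants $(x_p,\dots,x_q)\in\ve_pA\ve_{q+1}$ are defined by the erasing rule of the introduction, the empty word being read as $\ve_p$. For $1\leq i\leq N$, we abbreviate
\[
L_i=(x_1,\dots,x_i)\,,\qquad R_i=(x_i,\dots,x_N)\,,\qquad K=L_N=R_1\,,
\]
and we put $L_0=\ve_1$, $R_{N+1}=\ve_{N+1}$ and $L_{-1}=R_{N+2}=0$. Thus $L_i\in A\ve_{i+1}$ and $R_i\in\ve_iA$. The next lemma is classical.

\begin{lem}\label{Lem:Euler}
For $1\leq i\leq N$, we have
\begin{equation}\label{Eq:rec}
L_{i-1}x_i=L_i-L_{i-2}\,,\qquad x_iR_{i+1}=R_i-R_{i+2}\,.
\end{equation}
Furthermore, any derivation $D$ from $A$ to an $A$-bimodule satisfies
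\begin{equation}\label{Eq:DK}
D(K)=\sum_{i=1}^N L_{i-1}\,D(x_i)\,R_{i+1}\,.
\end{equation}
\end{lem}
\begin{proof}
In a term of $L_i$, the last letter is either kept or erased together with its neighbour, and the same is true of the first letter in a term of $R_i$. This gives \eqref{Eq:rec}. In a term of $K$ which keeps $x_i$, pairs are erased independently on the two sides of $x_i$. These terms therefore add up to $L_{i-1}x_iR_{i+1}$, and \eqref{Eq:DK} is the Leibniz rule.
\end{proof}

The first identity in \eqref{Eq:rec} is the recursion which defines continuants in \cite[\S3.1]{FF}, so the two definitions agree.

\subsection{The result}
Fix $n\geq1$. The path algebra $\kk\overline\Gamma_n$ of the double of $\Gamma_n$ is generated over $B$ by the arrows $a_i=e_2a_ie_1$ and $b_i=e_1b_ie_2$, for $1\leq i\leq n$. The \emph{Boalch algebra} $\Bc(\Gamma_n)$ is obtained from it by adjoining an inverse of $(a_1,b_1,\dots,a_n,b_n)$ in the corner of $e_2$, and an inverse of $(b_n,a_n,\dots,b_1,a_1)$ in the corner of $e_1$. Equivalently, it is the universal localisation at $e_1+(a_1,\dots,b_n)$ and $e_2+(b_n,\dots,a_1)$.

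With $\sgn(0)=0$, the double bracket of \cite[\S3.2]{FF} is determined by
\begin{subequations}\label{Eq:bracket}
\begin{align}
\lr{a_i,a_j}&=\tfrac12\sgn(i-j)\,(a_i\otimes a_j+a_j\otimes a_i)\,,\label{Eq:aa}\\
\lr{b_i,b_j}&=\tfrac12\sgn(i-j)\,(b_i\otimes b_j+b_j\otimes b_i)\,,\label{Eq:bb}\\
\lr{a_i,b_j}&=\begin{cases}
\phantom{-}\tfrac12(b_ja_i\otimes e_2+e_1\otimes a_ib_j)+\delta_{ij}\,e_1\otimes e_2\,,&\text{if }i\leq j\,,\\[2pt]
-\tfrac12(b_ja_i\otimes e_2+e_1\otimes a_ib_j)-\delta_{i,j+1}\,e_1\otimes e_2\,,&\text{if }i>j\,.
\end{cases}\label{Eq:ab}
\end{align}
\end{subequations}
It is extended to $\kk\overline\Gamma_n$ by antisymmetry and the Leibniz rules, and then to $\Bc(\Gamma_n)$ by localisation.

\begin{thm}[{Fairon--Fern\'andez \cite[Theorem 3.4]{FF}}]\label{Thm:Main}
For every $n\geq1$, the algebra $\Bc(\Gamma_n)$, together with the double bracket \eqref{Eq:bracket} and the element
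\begin{equation}\label{Eq:Phi}
\Phi=(a_1,b_1,\dots,a_n,b_n)+(b_n,a_n,\dots,b_1,a_1)^{-1}\,,
\end{equation}
is a Hamiltonian double quasi-Poisson algebra.
\end{thm}

\section{Proof of Theorem \ref{Thm:Main}}\label{S:Proof}

\subsection{Preparation for the proof}
For $x,y\in A$, define
\begin{equation}\label{Eq:F}
F(x,y):=\sum_{s=1,2}\big(ye_s\otimes xe_s+e_sx\otimes e_sy-ye_sx\otimes e_s-e_s\otimes xe_sy\big)\,.
\end{equation}

\begin{lem}\label{Lem:F}
For any double bracket on $A$ and any $x,y,z\in A$, we have
\begin{gather}
F(x,y)=x*E(y)-E(y)*x=yx''\otimes x'-x''\otimes x'y\,,\label{Eq:F1}\\
\lr{x,F(y,z)}_L=\lr{x,z}\,y''\otimes y'-z'\lr{x,y}\otimes z''\,,\label{Eq:F2}\\
z'F(x,y)\otimes z''+\tau^2\big(F(z,y)\,x''\otimes x'\big)=4\lr{x,y,z}_{\qP}\,.\label{Eq:F3}
\end{gather}
\end{lem}
\begin{proof}
The two expressions in \eqref{Eq:F1} are the two ways of grouping the terms of \eqref{Eq:F} by means of \eqref{Eq:E}. Applying $D=\lr{x,-}$ to the first factor of $F(y,z)$ gives
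\[
\sum_s\big(D(z)e_s\otimes ye_s-D(z)e_sy\otimes e_s\big)-\sum_s\big(ze_sD(y)\otimes e_s-e_sD(y)\otimes e_sz\big)\,,
\]
which is \eqref{Eq:F2}. Finally, the last expression in \eqref{Eq:F1} yields
\begin{align*}
z'F(x,y)\otimes z''&=z'yx''\otimes x'\otimes z''-z'x''\otimes x'y\otimes z''\,,\\
\tau^2\big(F(z,y)\,x''\otimes x'\big)&=z'x''\otimes x'\otimes yz''-z'yx''\otimes x'\otimes z''\,.
\end{align*}
Two terms cancel in the sum, and the other two give \eqref{Eq:F3} by \eqref{Eq:qP}.
\end{proof}

We introduce the antisymmetric coefficients
\[
\sigma_{ij}=\tfrac12\sgn(i-j)\,,\qquad\gamma_{ij}=\delta_{j,i+1}-\delta_{j,i-1}\,.
\]
Given a double bracket on $A$, we say that an alternating sequence $x_1,\dots,x_N$ is a \emph{chain} if
\begin{equation}\label{Eq:chain}
\lr{x_i,x_j}=\sigma_{ij}\,F(x_i,x_j)+\gamma_{ij}\,\ve_j\otimes\ve_i\qquad\text{for all }1\leq i,j\leq N\,.
\end{equation}

\begin{lem}\label{Lem:chain}
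In $\Bc(\Gamma_n)$, the sequence $a_1,b_1,\dots,a_n,b_n$ is a chain for $\lr{-,-}$, and the reversed sequence $b_n,a_n,\dots,b_1,a_1$ is a chain for $-\lr{-,-}$.
\end{lem}
\begin{proof}
Put $x_{2i-1}=a_i$ and $x_{2i}=b_i$, so that $\ve_{2i-1}=e_2$ and $\ve_{2i}=e_1$. By \eqref{Eq:F},
\[
F(x_i,x_j)=\begin{cases}x_i\otimes x_j+x_j\otimes x_i\,,&\text{if $i-j$ is even}\,,\\ -(x_jx_i\otimes\ve_i+\ve_j\otimes x_ix_j)\,,&\text{if $i-j$ is odd}\,.\end{cases}
\]
For $i-j$ even, \eqref{Eq:chain} is thus \eqref{Eq:aa} and \eqref{Eq:bb}. For the pair $(x_{2i-1},x_{2j})$ it is \eqref{Eq:ab}, because $\gamma_{2i-1,2j}=\delta_{ij}-\delta_{i,j+1}$, while $\sigma_{2i-1,2j}$ is $-\frac12$ for $i\leq j$ and $\frac12$ for $i>j$. The remaining pairs follow, since both sides of \eqref{Eq:chain} are antisymmetric. The second claim holds because $i\mapsto2n+1-i$ changes the signs of both $\sigma_{ij}$ and $\gamma_{ij}$.
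\end{proof}

\subsection{The double bracket (\ref{Eq:bracket}) is quasi-Poisson}

\begin{prop}\label{Pr:qP}
If $x_1,\dots,x_N$ is a chain, then $\lr{x_i,x_j,x_k}=\lr{x_i,x_j,x_k}_{\qP}$ for all $i,j,k$.
\end{prop}
\begin{proof}
Write $(x,y,z)=(x_i,x_j,x_k)$. If $i=j=k$, then $\lr{x,x,x}=0$ because $\lr{x,x}=0$. As $E(x)=x\otimes\ve_{i+1}-\ve_i\otimes x$ with $\ve_i\ve_{i+1}=0$, we also have $4\lr{x,x,x}_{\qP}=x^{\otimes3}-x^{\otimes3}=0$. So we assume that the indices are not all equal. The numbers $i-j$, $j-k$, $k-i$ then include a positive one and a negative one, whence
\begin{equation}\label{Eq:signs}
\sigma_{ij}\sigma_{jk}+\sigma_{jk}\sigma_{ki}+\sigma_{ki}\sigma_{ij}=-\tfrac14\,.
\end{equation}

For a family $f_{ijk}\in A^{\otimes3}$, put $\cyc f_{ijk}=f_{ijk}+\tau f_{jki}+\tau^2f_{kij}$. This sum does not change if $f_{ijk}$ is replaced by $\tau f_{jki}$ or by $\tau^2f_{kij}$. Since $\lr{x,-}$ vanishes on $B$, we get from \eqref{Eq:chain} and \eqref{Eq:F2} that
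\[
\lr{x,\lr{y,z}}_L=\sigma_{jk}\big(\lr{x,z}\,y''\otimes y'-z'\lr{x,y}\otimes z''\big)\,.
\]
Substituting \eqref{Eq:chain} once more, we obtain $\lr{x,y,z}=\cyc Q_{ijk}+\cyc C_{ijk}$, where
\begin{align*}
Q_{ijk}&=\sigma_{jk}\sigma_{ik}\,F(x,z)\,y''\otimes y'-\sigma_{jk}\sigma_{ij}\,z'F(x,y)\otimes z''\,,\\
C_{ijk}&=\sigma_{jk}\gamma_{ik}\,\ve_k\otimes\ve_iy''\otimes y'-\sigma_{jk}\gamma_{ij}\,z'\ve_j\otimes\ve_i\otimes z''\,.
\end{align*}

\textbf{Step 1: The quadratic terms.} Replace the first term $f_{ijk}$ of $Q_{ijk}$ by
\[
\tau^2f_{kij}=-\sigma_{ij}\sigma_{jk}\,\tau^2\big(F(z,y)\,x''\otimes x'\big)\,.
\]
By \eqref{Eq:F3}, the cyclicity of $\lr{-,-,-}_{\qP}$ and \eqref{Eq:signs}, we find
\[
\cyc Q_{ijk}=-4\cyc\sigma_{ij}\sigma_{jk}\,\lr{x,y,z}_{\qP}=\lr{x,y,z}_{\qP}\,.
\]

\textbf{Step 2: The linear terms.} Replace the first term $g_{ijk}$ of $C_{ijk}$ by $\tau g_{jki}=\sigma_{ik}\gamma_{ij}\,z'\otimes\ve_i\otimes\ve_jz''$. By \eqref{Eq:central}, we find
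\[
\cyc C_{ijk}=\cyc\ell_{ijk}\,,\qquad\ell_{ijk}:=\gamma_{ij}(\sigma_{ik}-\sigma_{jk})\,z'\ve_j\otimes\ve_i\otimes z''\,.
\]
The coefficient in $\ell_{ijk}$ is zero unless $|i-j|=1$ and $k\in\{i,j\}$. Up to a rotation of the indices, we therefore only have to consider a triple $(i,j,i)$ with $|i-j|=1$. In that case $E(x_i)=x_i\otimes\ve_j-\ve_i\otimes x_i$, so that
\[
\ell_{iji}=\gamma_{ij}\sigma_{ij}\,x_i\otimes\ve_i\otimes\ve_j\,,\qquad
\ell_{jii}=-\gamma_{ij}\sigma_{ij}\,\ve_i\otimes\ve_j\otimes x_i\,,\qquad\ell_{iij}=0\,.
\]
Hence $\ell_{iji}+\tau\ell_{jii}+\tau^2\ell_{iij}=0$, and $\cyc C_{ijk}$ always vanishes.
\end{proof}

By Lemma \ref{Lem:chain} and Remark \ref{Rem:gen}, the double bracket \eqref{Eq:bracket} is quasi-Poisson on $\Bc(\Gamma_n)$.

\subsection{The element (\ref{Eq:Phi}) is a multiplicative moment map}

\begin{prop}\label{Pr:momap}
If $x_1,\dots,x_N$ is a chain with continuant $K$, then for all $j$,
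\[
\lr{K,x_j}=\tfrac12\big(K*E(x_j)+E(x_j)*K\big)\,.
\]
\end{prop}
\begin{proof}
Put $m=E(x_j)=x_j\otimes\ve_{j+1}-\ve_j\otimes x_j$, and for $0\leq i\leq N$ set
\[
T_i=L_i*m*R_{i+1}+L_{i-1}*m*R_{i+2}\,.
\]
By \eqref{Eq:central}, we have $T_0=m*K$ and $T_N=K*m$. By \eqref{Eq:F1} and \eqref{Eq:rec},
\[
L_{i-1}*F(x_i,x_j)*R_{i+1}=(L_i-L_{i-2})*m*R_{i+1}-L_{i-1}*m*(R_i-R_{i+2})=T_i-T_{i-1}\,.
\]
We now apply \eqref{Eq:DK} to the derivation $\lr{-,x_j}$ and insert \eqref{Eq:chain}. The constants only occur for $i=j\pm1$, and the rest telescopes on each side of $j$:
\begin{align*}
\lr{K,x_j}&=\sum_{i=1}^N\sigma_{ij}(T_i-T_{i-1})+R_j\otimes L_{j-2}-R_{j+2}\otimes L_j\\
&=\tfrac12(T_0+T_N)-\tfrac12(T_{j-1}+T_j)+R_j\otimes L_{j-2}-R_{j+2}\otimes L_j\,.
\end{align*}
This includes $j=1$ and $j=N$, because $L_{-1}=R_{N+2}=0$. It remains to compute $T_{j-1}+T_j$. We have $u*m*v=x_jv\otimes u\ve_{j+1}-\ve_jv\otimes ux_j$. As $L_i\in A\ve_{i+1}$ and $R_i\in\ve_iA$, only one of these two terms survives in each summand of $T_{j-1}$ and $T_j$:
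\[
T_{j-1}=-R_j\otimes L_{j-1}x_j+x_jR_{j+1}\otimes L_{j-2}\,,\qquad
T_j=x_jR_{j+1}\otimes L_j-R_{j+2}\otimes L_{j-1}x_j\,.
\]
Using \eqref{Eq:rec} again,
\begin{align*}
T_{j-1}+T_j&=(R_j-R_{j+2})\otimes(L_j+L_{j-2})-(R_j+R_{j+2})\otimes(L_j-L_{j-2})\\
&=2\,(R_j\otimes L_{j-2}-R_{j+2}\otimes L_j)\,.
\end{align*}
Therefore $\lr{K,x_j}=\frac12(T_0+T_N)$, as claimed.
\end{proof}

We apply Proposition \ref{Pr:momap} to the two chains of Lemma \ref{Lem:chain}. Let $y$ be any arrow. The first chain gives \eqref{Eq:momap} for $\Phi_2=(a_1,\dots,b_n)$. The second one shows that $\overline K=(b_n,\dots,a_1)$ satisfies
\[
\lr{\overline K,y}=-\tfrac12\big(\overline K*E(y)+E(y)*\overline K\big)\,.
\]
For its inverse $\Phi_1$ in the corner of $e_1$, the Leibniz rule and \eqref{Eq:central} then yield
\[
\lr{\Phi_1,y}=-\Phi_1*\lr{\overline K,y}*\Phi_1=\tfrac12\big(E(y)*\Phi_1+\Phi_1*E(y)\big)\,.
\]
By Remark \ref{Rem:gen}, \eqref{Eq:momap} holds for $s=1,2$ and all $y\in\Bc(\Gamma_n)$. Finally, $\Phi=\Phi_1+\Phi_2$ is invertible, with inverse $\overline K+(a_1,\dots,b_n)^{-1}$. Theorem \ref{Thm:Main} is proved.\qed

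\begin{rem}
The argument does not use Van den Bergh's theorem for $\Gamma_1$, which serves as the base of the induction in \cite{FF}, so it reproves that case too. Note also that Propositions \ref{Pr:qP} and \ref{Pr:momap} involve no inverses and hold in $\kk\overline\Gamma_n$. The localisation is needed only to define $\Phi_1$ and to make $\Phi$ invertible.
\end{rem}

\end{document}
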